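# The De Concini–Procesi problem for symplectic and orthogonal groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the scheme-theoretic intersection of a Cartan subalgebra with the closure of every nilpotent orbit of $Sp_{2n}$ and $O_N$. We give generators of its ideal, its socle and its graded character. The intersection is an explicit union of spectra of cohomology rings of exotic Springer fibres. We then classify the nilpotent elements of types B, C and D for which $H^*(\mathcal B)\to H^*(\mathcal B_e)$ is surjective. We also classify those for which the Hikita isomorphism with the dual orbit closure holds.

## 1. Introduction

### 1.1. Previous results

Let $\mathbb O$ be a nilpotent orbit in a complex reductive Lie algebra $\mathfrak g$ with Cartan subalgebra $\mathfrak h$. Kraft [Kr] initiated the study of the finite scheme $\overline{\mathbb O}\cap\mathfrak h$. For $\mathfrak{gl}_n$, De Concini and Procesi [DP] computed its coordinate ring and identified it with the cohomology of a Springer fibre. Tanisaki [T] simplified the equations. This theorem is the prototype of Hikita's conjecture [Hi].

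In the other classical types only special families were known. Hoang [Ho], repairing an argument of [T], treated symplectic orbits with only even parts and several families of orthogonal orbits. Shlykov [Sh] treated minimal orbits in simply laced types.

Hoang, Krylov and Matvieievskyi [HKM] showed that Hikita's conjecture can fail for nilpotent orbits. They proved a modified version, which does not compute $\mathbb C[\overline{\mathbb O}\cap\mathfrak h]$. The proof for quiver gauge theories announced in [OA] concerns a different class of dual pairs.

A related question, stated as open in [C2], is when $H^*(\mathcal B)\to H^*(\mathcal B_e)$ is onto. Here $\mathcal B$ is the flag variety and $\mathcal B_e$ is a Springer fibre. Surjectivity is the hypothesis of the presentations of $H^*(\mathcal B_e)$ in [C1, KuP]. Conjectural lists for surjectivity and for Hikita's conjecture appear in [Ho], with proofs in some cases.

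### 1.2. The main theorem

Let $G=Sp(V)$ or $O(V)$, with $\dim V=N$ and $n=\lfloor N/2\rfloor$. Put $S=\mathbb C[\mathfrak h]=\mathbb C[y_1,\dots,y_n]$, and let $W$ be the group of all signed permutations. Let $\mathbb O_\lambda$ be the nilpotent $G$-orbit of Jordan type $\lambda$. Write $\mathbb C[\overline{\mathbb O}_\lambda\cap\mathfrak h]=S/I_\lambda$.

Call $j\ge0$ *skew* if the forms $(v,Y^jv')$, $Y\in\mathfrak g$, are skew-symmetric, and *symmetric* otherwise. Thus skew means even for $Sp(V)$ and odd for $O(V)$.

Write $y_K=\prod_{i\in K}y_i$, and let $h_p$ be the complete symmetric polynomial. For integers $j,u,r\ge0$, define ideals
$$\mathfrak a_j(u)=\big(y_K^{\,j}\,h_p(y_i^2:i\in K)\ :\ p+|K|>u\big),$$
$$\mathfrak c_j(r)=\big(y_K^{\,j}\,h_p(\pm y_i:i\in K)\ :\ p+|K|>r\big).$$
Here $\emptyset\ne K\subset[n]$, $p\ge0$, and all choices of signs are allowed.

For a partition $\kappa$, with transpose $\kappa^t$, put
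$$r_j(\kappa)=\sum_i(\kappa_i-j)_+,\qquad s_j(\kappa)=\sum_i\big\lceil(\kappa_i-j)_+/2\big\rceil .$$
Then $r_j=s_j+s_{j+1}$ and $s_j-s_{j+2}=\kappa^t_{j+1}$. Order the set $\mathcal P$ of all partitions by $\kappa\preceq\kappa'$ if $s_j(\kappa)\le s_j(\kappa')$ for all $j$. Let $\mathcal P_n=\{\kappa:s_0(\kappa)=n\}$.

Let $D=\mathbb C[w_1,\dots,w_n]$ be the graded dual of $S$, with dual monomial bases. Thus $y_i$ lowers the exponent of $w_i$ by one and kills monomials not involving $w_i$. A homogeneous ideal $I$ is determined by the submodule $I^\perp\subset D$ that it kills. Put
$$\delta_c=\det\big(w_a^{\,c+1-2b}\big)_{1\le a,b\le\lceil c/2\rceil}.$$
For $\kappa\in\mathcal P_n$, let $\Delta_\kappa$ be the product of the $\delta_{\kappa_i}$ in disjoint sets of variables. Every monomial of $\Delta_\kappa$ has exactly $s_j(\kappa)$ exponents $\ge j$.

These are the Specht polynomials of type B: the spaces $\mathbb CW\Delta_\kappa$ are the distinct irreducible representations of $W$. Set
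$$M_\kappa=S\cdot\mathbb CW\Delta_\kappa,\qquad R_\kappa=S/\operatorname{Ann}M_\kappa,\qquad M_\Sigma=\sum_{\kappa\in\Sigma}M_\kappa .$$

**Theorem A.** *Let $\mathbb O_\lambda$ be any nilpotent orbit of $Sp(V)$ or $O(V)$. Let $\Sigma_\lambda$ be the set of $\kappa\in\mathcal P_n$ such that, for all $j\ge1$,*
$$r_j(\kappa)\le r_j(\lambda)\quad(j\text{ symmetric}),\qquad 2s_j(\kappa)\le r_j(\lambda)\quad(j\text{ skew}).$$
*Then*
$$I_\lambda=\mathfrak a_0(n)+\sum_{j\ge1\ \mathrm{skew}}\mathfrak a_j\big(r_j(\lambda)/2\big)+\sum_{j\ge1\ \mathrm{symmetric}}\mathfrak c_j\big(r_j(\lambda)\big)=\bigcap_{\kappa\in\Sigma_\lambda}\operatorname{Ann}M_\kappa .$$
*The socle of $S/I_\lambda$ is the sum of the irreducible $W$-modules indexed by the maximal elements of $\Sigma_\lambda$. If $\mu$ is the Möbius function of $\mathcal P_n$, the graded character is*
$$\operatorname{ch}S/I_\lambda=\sum_{\kappa\in\Sigma_\lambda}\ \sum_{\kappa'\preceq\kappa}\mu(\kappa',\kappa)\operatorname{ch}R_{\kappa'} .$$

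By Kato's proof of Shoji's conjecture [Ka1], the $R_\kappa$ are the cohomology rings of the exotic Springer fibres, and the Lusztig–Shoji algorithm computes their characters. So the single Springer fibre of [DP] is replaced by a family of exotic ones. The orbit need not be special or Richardson, and its closure need not be normal.

### 1.3. Springer fibres and Hikita's conjecture

Let $e$ be a nilpotent element of Jordan type $\lambda^\vee$ in the Langlands dual algebra $\mathfrak g^\vee$.

**Theorem B.** *The map $H^*(\mathcal B)\to H^*(\mathcal B_e)$ is onto exactly in the following cases.*

1. *$\mathfrak g^\vee=\mathfrak{so}_{2n+1}$: exactly one part $p$ has odd multiplicity, and all parts lie in $\{p,p\pm1\}$.*
2. *$\mathfrak g^\vee=\mathfrak{sp}_{2n}$: at most one part $p$ has odd multiplicity (put $p=0$ if none does), and all parts lie in $\{1,p,p\pm1\}$.*
3. *$\mathfrak g^\vee=\mathfrak{so}_{2n}$: either exactly two parts $p,q$ have odd multiplicity and all parts lie in $\{p,p\pm1,q,q\pm1\}$, or all multiplicities are even and all parts lie in $\{p,p\pm1\}$ for some odd $p$.*

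In the next theorem, $*$ denotes an arbitrary even multiplicity, possibly zero.

**Theorem C.** *Let $\mathfrak g$ be simple of type B, C or D. Let $\mathbb O$ be the adjoint orbit that is Barbasch–Vogan dual to $e$. Then $H^*(\mathcal B_e)\cong\mathbb C[\overline{\mathbb O}\cap\mathfrak h]$ as graded algebras exactly for the following $\lambda^\vee$.*

1. *$\mathfrak g=\mathfrak{sp}_{2n}$: $(2n+1)$ and $(1)\cup(2^*,1^*)$.*
2. *$\mathfrak g=\mathfrak{so}_{2n+1}$: $(2a)\cup(1^*)$ with $a\ge0$, $(2)\cup(2^*,1^*)$, and $(4)\cup(3^*,1^*)$.*
3. *$\mathfrak g=\mathfrak{so}_{2n}$, with $m$ odd:*
   - *partitions with two parts, and partitions whose parts differ by at most one;*
   - *$(m+2,m)\cup((m+1)^*,m^*)$ and $(m+2,m)\cup((m+2)^*,(m+1)^*)$;*
   - *$(m+4,m)\cup((m+1)^*)$ and $(m+4,m)\cup((m+3)^*)$;*
   - *$(m,1)\cup(2^*,1^*)$, $(3,1)\cup(3^*,2^*,1^*)$ and $(5,1)\cup(4^*,2^*,1^*)$.*

In types B and C, these theorems confirm the surjectivity conjecture and the main conjecture of [Ho], leaving aside the trivial case of regular $e$. In type D they show that both lists stated there are incomplete. For example, restriction is onto for $(4,4,3,1)$, and the Hikita isomorphism holds for $(3,3,3,1)$ and $(4,4,4,4)$.

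**Scope.** For very even $\lambda$, Theorem A describes the $O(V)$-orbit and not its two components separately. Theorems B and C do treat the components separately. Theorem C decides Hikita's conjecture whenever the proposed symplectic dual of the Slodowy slice is $\overline{\mathbb O}$. This includes the whole setting of the main conjecture of [Ho]. We do not compute fixed-point schemes of nontrivial covers or of normalizations.

The proof of Theorem A separates the rank conditions defining $\overline{\mathbb O}_\lambda$. On the algebraic side we use affine Demazure modules, whose relation to the type A problem is known (see [Z]). On the geometric side we use the Kraft–Procesi construction.

## 2. The modules $M_\kappa$

A series in $T^{-1}$ has *order* $\le u$ if its coefficient of $T^{-i}$ vanishes for all $i>u$. The generators of $\mathfrak a_j(u)$ and $\mathfrak c_j(r)$ express the conditions
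$$\operatorname{ord}\prod_{i\in K}\frac{y_i^j}{T-y_i^2}\le u,\qquad \operatorname{ord}\prod_{i\in K}\frac{y_i^j}{t\mp y_i}\le r. \tag{1}$$
In particular, $\mathfrak a_0(n)$ is generated by the $W$-invariants of positive degree. Jacobi's formula for the minors of an inverse matrix gives the following fact.

**(J)** *If $z$ is nilpotent on a space of dimension $d$, every minor of $(T-z)^{-1}$ has order at most $d$.*

**Lemma 1.** *If $s_j(\kappa)\le u$, then $\mathfrak a_j(u)$ kills $M_\kappa$.*

*Proof.* The ideal is $W$-stable and orders add under products. So it suffices to consider one factor $\delta_c$. Let $Z=\langle w^{c-1},w^{c-3},\dots\rangle$. As a function of the variables in $K$, the polynomial $\delta_c$ lies in $\bigwedge^{|K|}Z$. The first operator in (1) maps it to $\bigwedge^{|K|}(y^jZ)$ and then applies $\bigwedge^{|K|}(T-y^2)^{-1}$. Since $\dim y^jZ=s_j((c))$, the claim follows from (J). ∎

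**Proposition 2.** *If $\kappa\preceq\kappa'$ in $\mathcal P_n$, then $M_\kappa\subset M_{\kappa'}$. If $\Sigma,\Sigma'$ are lower sets of $\mathcal P_n$, then $M_\Sigma\cap M_{\Sigma'}=M_{\Sigma\cap\Sigma'}$.*

*Proof.* We use two standard results.

(a) Let $L$ be an integrable irreducible highest weight module of a symmetrizable Kac–Moody algebra. For an extremal vector $v_\gamma$, let $L_\gamma=U(\mathfrak n^+)v_\gamma$. There are a basis of $L$ and a map $\iota$ from this basis to the extremal weights such that $L_\gamma$ is spanned by $\{b:\iota(b)\le\gamma\}$, where $\le$ is the Bruhat order [Kas1, Kas2, Li].

(b) Realize a level one module of $\widehat{\mathfrak{sl}}_{2n}$ in the semi-infinite wedge space, with highest vector $e_{n-1}\wedge e_{n-2}\wedge\cdots$. Its extremal vectors are the wedges whose index set $\gamma\subset\mathbb Z$ is stable under $x\mapsto x-2n$; these are the $2n$-cores. The Bruhat order is containment of cores. That is, $\gamma\le\gamma'$ if and only if $|\gamma\cap[x,\infty)|\le|\gamma'\cap[x,\infty)|$ for all $x$ [MM, La].

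The sets $\gamma$ containing all negative integers form a lower set. Their wedges lie in the $\mathfrak n^+$-module $\bigwedge^nE$, where $E=\langle e_x:x\ge0\rangle$. Call $\{jn,\dots,jn+n-1\}$ *row $j$*, and let $c_j$ be the number of elements of $\gamma$ in it. Then $c_j\ge c_{j+2}$ and $\sum c_j=n$. So $c_j=s_j(\kappa)-s_{j+1}(\kappa)$ for a unique $\kappa=\kappa(\gamma)\in\mathcal P_n$.

Conversely, let $\gamma(\kappa)$ occupy the last $c_j$ places of each row $j$. If $x$ is the $i$-th place from the end of row $j$, then $|\gamma(\kappa)\cap[x,\infty)|=\min(s_j,s_{j+1}+i)$. Therefore
$$\gamma\le\gamma(\kappa')\iff\kappa(\gamma)\preceq\kappa'.$$
By (a), the spaces $L_{\gamma(\kappa)}$ have both properties claimed for the $M_\kappa$. It remains to transfer them.

Let $U=U_0\oplus U_1$ be a $\mathbb Z/2$-graded space with basis $u_{c,\epsilon}$, $0\le c<n$. Identify $e_{jn+c}$ with $u_{c,\,j\bmod2}\otimes w^j$. Let sign changes act on $U^{\otimes n}$ by parity, and let permutations act with a sign twist. The functor $\mathbb F(M)=(U^{\otimes n}\otimes M)^W$ is exact. It is faithful, since $U^{\otimes n}$ contains every irreducible $W$-module. Also $\mathbb F(D)=\bigwedge^nE$. So it suffices to prove $\mathbb F(M_\kappa)=L_{\gamma(\kappa)}$.

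Let $\mathfrak p$ be the even part of $\operatorname{End}(U)[y]$, with $y$ odd. It is the sum of $\mathfrak n^+$ and the subalgebra spanned by the $y^{2k}$ and the matrix units $u_{c,\epsilon}\mapsto u_{c',\epsilon}$ with $c'\ge c$. This subalgebra preserves the line through $v=v_{\gamma(\kappa)}$. Hence $L_{\gamma(\kappa)}=U(\mathfrak p)v$. The image of $U(\mathfrak p)$ in the associative algebra $\mathfrak p^{\otimes n}$ is
$$(\mathfrak p^{\otimes n})^{S_n}=(\operatorname{End}(U^{\otimes n})\otimes S)^W.$$

View $v$ as a $W$-map $(U^{\otimes n})^*\to D$. Expanding the wedge shows that its image is $\mathbb CW\Delta_\kappa$. By semisimplicity, every $W$-map $(U^{\otimes n})^*\to M_\kappa$ lifts through the resulting surjection $S\otimes(U^{\otimes n})^*\to M_\kappa$. This says that $\mathbb F(M_\kappa)=U(\mathfrak p)v$. ∎

## 3. The ideals $\mathfrak a_j$ and $\mathfrak c_j$

Group the monomials of $D$ by the set $K$ of variables with exponent $\ge j$. Multiplying the generators by monomials shows that
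$$\mathfrak a_{j+i}(u)^\perp=\bigoplus_{K\subset[n]}w_K^{\,j}\,\mathfrak a_i(u)_K^\perp\otimes D^{<j}_{K^c},\qquad
\mathfrak c_j(r)^\perp=\bigoplus_{K\subset[n]}w_K^{\,j}\,\mathfrak c_0(r)_K^\perp\otimes D^{<j}_{K^c}.\tag{2}$$
A subscript specifies the variables used, and $D^{<j}$ is spanned by the monomials with all exponents $<j$.

In $k>u$ variables, $\mathfrak a_0(u)$ is the unit ideal. In $k\le u$ variables, it is the complete intersection generated by $h_{u-k+1},\dots,h_u$ in the $y_i^2$. In both cases each *parity component* of $\mathfrak a_0(u)^\perp$, meaning each eigenspace of the sign changes, has dimension
$$(u)_k=u(u-1)\cdots(u-k+1).$$

For $k\le u$, the determinant with exponents $2u-1,2u-3,\dots,2u-2k+1$ is a coefficient of $\delta_{2u}$. So it lies in $\mathfrak a_0(u)^\perp$ by Lemma 1. It has the socle degree of the complete intersection, so it generates $\mathfrak a_0(u)^\perp$. By (2) and induction on $|K|$, the module $\mathfrak a_j(u)^\perp$ is generated by
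$$\Gamma_K=\det\big(w_a^{\,j+2u+1-2b}\big)_{a\in K,\ 1\le b\le|K|}\cdot w_{K^c}^{\,j-1},\qquad |K|\le u.\tag{3}$$
For $j=0$, only $K=[n]$ is allowed.

**Lemma 3.** $\displaystyle\mathfrak c_j(r)^\perp\subset\sum_{p+q=r,\ p,q\ge0}\mathfrak a_j(p)^\perp\cap\mathfrak a_{j+1}(q)^\perp$.

*Proof.* By (2) we may assume $j=0$ and $n\ge1$. Work in one parity component, and let $A$ be the set of variables with even exponent. Put $z_i=y_i^2$ and $G_K=\prod_{i\in K}(T-z_i)^{-1}$.

Let $F\in\mathfrak c_0(r)^\perp$. In (1), add the two sign choices for $i\in A$, and subtract them for $i\notin A$. The $y_i$ with $i\notin A$ act injectively on our component. With $T=t^2$ we obtain
$$2\operatorname{ord}(G_KF)\le r+|K\cap A|\quad\text{for all }K.\tag{4}$$

Similarly, $F\in\mathfrak a_1(q)^\perp$ means that $\operatorname{ord}(z_{K\cap A}G_KF)\le q$ for all $K$. Use $z/(T-z)=T/(T-z)-1$ and inclusion–exclusion. This shows that our component of $\mathfrak a_0(p)^\perp\cap\mathfrak a_1(q)^\perp$ is
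$$C(p,q)=\{F:\operatorname{ord}(G_KF)\le\min(p,\ q+|K\cap A|)\text{ for all }K\}.$$
If $p+q=r$, its elements satisfy (4). Note also that $\operatorname{ord}(G_KF)\le\operatorname{ord}(G_{[n]}F)$, and that the latter is at least $n$ when $F\ne0$.

Let $p=q+a\ge n$ with $1\le a\le|A|$. Put $\eta=h_{p-n}(z_1,\dots,z_n)$ and
$$Q=\big(z_L:L\subset A,\ |L|=|A|-a+1\big)+\big(h_i(z_1,\dots,z_n):i>p-n\big)\subset\mathbb C[z].$$
If $\operatorname{ord}(G_{[n]}F)\le p$, the coefficient of $T^{-p}$ in $G_{[n]\setminus L}F$ is $\pm z_L\eta F$. So $\eta$ maps $C(p,q)$ to $Q^\perp$, with kernel $C(p-1,q)$. We claim that this map is onto.

The monomials $z_L$ define the Stanley–Reisner ring of an iterated cone over a skeleton of a simplex. This ring is Cohen–Macaulay of dimension $d=n-a$ and multiplicity $\binom{|A|}a$. In it, the elementary symmetric functions $e_i(z)$ vanish for $i>d$. It is therefore free of rank $\binom{|A|}a d!$ over $\mathbb C[e_1,\dots,e_d]$. The quotient of $\mathbb C[e_1,\dots,e_d]$ by the $h_i$ with $i>p-n=q-d$ is $H^*(\mathrm{Gr}(d,q))$, of dimension $\binom qd$. Hence
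$$\dim C(q+a,q)-\dim C(q+a-1,q)\le\dim Q^\perp=\binom{|A|}a(q)_{n-a}.$$
When $q+a<n$, the outer terms are both zero. Now $\dim C(q,q)=(q)_n$. Also $C(q+|A|,q)$ is our component of $\mathfrak a_1(q)^\perp$, which by (2) has dimension $\sum_{a\ge0}\binom{|A|}a(q)_{n-a}$. So all these inequalities are equalities, and the claim follows.

Finally, let $F\neq0$ satisfy (4). Put $p=\operatorname{ord}(G_{[n]}F)$ and $q=r-p$. Then $p-q\le|A|\le n\le p$, so $q\ge0$. If $p\le q$, then $F\in C(p,q)$.

Otherwise put $a=p-q$. For $L$ as in the definition of $Q$, (4) gives $\operatorname{ord}(G_{[n]\setminus L}F)<p$. Thus $\eta F\in Q^\perp$. By the claim, subtracting an element of $C(p,q)$ lowers $p$ and preserves (4). Induction on $p$ finishes the proof. ∎

We now combine different values of $j$.

**Proposition 4.** *Given finitely many nonnegative integers $u_j$ $(j\in J)$ and $v_j$ $(j\in J')$, let*
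$$\Sigma=\{\kappa\in\mathcal P_n:\ s_j(\kappa)\le u_j\ (j\in J),\ \ r_j(\kappa)\le v_j\ (j\in J')\}.$$
*Then*
$$\Big(\mathfrak a_0(n)+\sum_J\mathfrak a_j(u_j)+\sum_{J'}\mathfrak c_j(v_j)\Big)^\perp\subset M_\Sigma .$$
*In particular, $\operatorname{Ann}M_\kappa=\sum_{j\ge0}\mathfrak a_j(s_j(\kappa))$.*

*Proof.* For $\kappa\in\mathcal P$ and large $m$, form $\kappa^+\in\mathcal P_m$ by adding one to each part and appending parts equal to $1$. Then $s_{j+1}(\kappa^+)=s_j(\kappa)$, and every element of $\mathcal P_m$ arises in this way. So a lower set $\Theta\subset\mathcal P$ gives lower sets $\Theta_m^+\subset\mathcal P_m$. Define
$$\pi(F)=(y_{[n]}F)\big|_{w_i=0\text{ for }i>n},\qquad \Psi(\Theta)=\bigcup_m\pi(M_{\Theta_m^+}).$$
The union is increasing and is an $S$-submodule of $D$. It has three properties.

(i) *$\Psi(\Theta)\cap\Psi(\Theta')=\Psi(\Theta\cap\Theta')$.*

Suppose $\pi F=\pi F'$, with $F\in M_{\Theta_m^+}$ and $F'\in M_{\Theta_m'^+}$. Enlarge $m$ by adding new indices $1',\dots,n'$. Apply $\prod_{i\le n}(1-(i\ i'))$ to both polynomials. Both now restrict to $w_{[n]}\pi F$ on the first $n$ variables. Next average both over the signed permutations of the other variables, which does not change this restriction.

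Modulo $\mathfrak a_0(m)$, every invariant of that subgroup is a polynomial in $y_1,\dots,y_n$. Both averages are killed by $\mathfrak a_0(m)$, by Lemma 1, so they are equal. Now apply Proposition 2.

(ii) *$\mathfrak a_j(u)^\perp\subset\Psi(\{s_j\le u\})$.*

Take $\kappa=(j+2u,j^n)$. In $\Delta_{\kappa^+}$, put the variables of $K$ in the factor $\delta_{j+2u+1}$. Put each variable of $[n]\setminus K$ in its own factor $\delta_{j+1}$. The coefficient of a suitable monomial in the remaining variables is $\pm w_{[n]}\Gamma_K$. So all the generators (3) lie in $\Psi(\{s_j\le u\})$.

(iii) *If $\Theta\subset\{s_0\le n\}$, then $\Psi(\Theta)\subset M_{\Theta\cap\mathcal P_n}$.*

Each monomial of $\Delta_{\kappa^+}$ involves $s_0(\kappa)$ variables. If $s_0(\kappa)<n$, then $y_{[n]}$ kills every permutation of $\Delta_{\kappa^+}$. If $s_0(\kappa)=n$, it sends each to zero or, up to sign, to a permutation of $\Delta_\kappa$.

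By (i), (ii) and Lemma 3, we have $\mathfrak c_j(v)^\perp\subset\Psi(\{r_j\le v\})$. The inclusion now follows from (i)–(iii). The last assertion follows from it, Proposition 2 and Lemma 1. ∎

## 4. Proof of Theorem A

Write $r_j=r_j(\lambda)$. Let $J_\lambda$ be the sum of ideals in Theorem A. Proposition 4 gives $J_\lambda^\perp\subset M_{\Sigma_\lambda}$. We prove $J_\lambda\subset I_\lambda$ and $M_{\Sigma_\lambda}\subset I_\lambda^\perp$. These inclusions give both equalities in the theorem.

### 4.1. The equations hold

The invariants of positive degree vanish on $\overline{\mathbb O}_\lambda$, so $\mathfrak a_0(n)\subset I_\lambda$.

Let $Y\in\overline{\mathbb O}_\lambda$. The operators $Y^j(t-Y)^{-1}$ and $Y^j(T-Y^2)^{-1}$ factor through resolvents on $\operatorname{im}Y^j$. By (J), their minors have order at most $r_j$. The coefficients of these minors are polynomial functions on $\mathfrak g$. Restricting the principal minors of the first operator to $\mathfrak h$ gives $\mathfrak c_j(r_j)\subset I_\lambda$.

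For skew $j$, the form $(v,Y^j(T-Y^2)^{-1}v')$ is skew-symmetric. Its Pfaffian on the weight vectors with weights $\pm y_i$, $i\in K$, therefore has order at most $r_j/2$. On $\mathfrak h$ this Pfaffian is $\pm\prod_{i\in K}y_i^j/(T-y_i^2)$. Hence $\mathfrak a_j(r_j/2)\subset I_\lambda$. This extends the use of Pfaffians in [Ho].

### 4.2. Separating the rank conditions

Let $\hat V=V\perp V'$, where $V'$ has even dimension and the same type of form. Let $\hat{\mathfrak h}=\mathfrak h\oplus\mathfrak h'$. Let $\hat I_j$ be the restriction to $\hat{\mathfrak h}$ of the radical ideal of
$$\hat X_j=\{Y\in\mathfrak g(\hat V)\text{ nilpotent}:\operatorname{rk}Y^j\le r_j\}.$$
Let $I_{\mathcal N}\subset S$ be the restriction of the ideal of the nilpotent cone of $\mathfrak g$. By the theorems of Kostant and Chevalley, it is generated by the positive-degree invariants of the Weyl group of $\mathfrak g$.

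**Proposition 5.** $I_\lambda\subset I_{\mathcal N}+\sum_{j=1}^N(S\cap\hat I_j)$.

*Proof.* Put $\ell=\dim\hat V$. Let $U_0=V,U_1,\dots,U_\ell$ be spaces with nondegenerate forms of alternating types. On $E(U)=\bigoplus_i\operatorname{Hom}(U_{i-1},U_i)$ define
$$\varphi(x)=x_1^*x_1,\qquad m_i(x)=x_ix_i^*-x_{i+1}^*x_{i+1}\quad(x_{\ell+1}=0).$$

A nilpotent $Y$ gives a point with $m_i=0$ and $\varphi=Y$, as follows. Take $U_i=\operatorname{im}Y^i$, with the form $(Yv,Yv')_i=(v,Yv')_{i-1}$, and take $x_i=Y$. Then $x_i^*$ is the inclusion. Extending by zero gives such a *standard point* for any larger spaces $U_i$.

Let $V_i$ be these spaces for some $Y\in\mathbb O_\lambda$, so $\dim V_i=r_i$. Kraft and Procesi [KP, Theorem 5.3] proved that the $m_i$ define a reduced subscheme of $E(V_\bullet)$. They also proved that $\varphi$ identifies its quotient by $\prod_{i\ge1}G(V_i)$ with $\overline{\mathbb O}_\lambda$. Here $G(V_i)$ is the full isometry group.

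Choose $U_i\supset V_i$ of dimension at least $\ell$ for $i\ge1$. Let $f$ vanish on $\overline{\mathbb O}_\lambda$. By the cited theorem and averaging, $f\circ\varphi=\sum_i\operatorname{tr}(m_ia_i)$ on $E(V_\bullet)$, for equivariant polynomial maps $a_i$ to $\operatorname{End}V_i$. By the first fundamental theorem of invariant theory, the $a_i$ extend to equivariant maps on $E(U)$. Thus
$$g=f\circ\varphi-\sum_i\operatorname{tr}(m_ia_i)$$
is a $\prod_{i\ge1}G(U_i)$-invariant on $E(U)$ that vanishes on $E(V_\bullet)$.

Let $E_j\subset E(U)$ be obtained by replacing only $U_j$ with $V_j$. We claim that $g=\sum_jg_j$, with $g_j$ invariant and zero on $E_j$. Each multihomogeneous component of the invariant ring consists of the invariants of a product of symmetric groups in a space
$$V^{\otimes d_0}\otimes\bigotimes_{j\ge1}(U_j^{\otimes d_j})^{G(U_j)}.$$
Restriction to $E(V_\bullet)$ is a tensor product of maps on these factors. The kernel of a tensor product of linear maps is the sum of the kernels coming from the individual factors. Averaging over the symmetric groups proves the claim.

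By the first fundamental theorem again, $g_j$ is a polynomial in two kinds of functions:

- matrix coefficients $(v,p(x)v')$, where $v,v'\in V$ and $p$ is a path in the $x_i,x_i^*$ that meets $U_0$ only at its ends;
- traces of closed paths of positive length that avoid $U_0$.

Take the standard point of a nilpotent $Y\in\mathfrak g(\hat V)$, and restrict $x_1$ to $V$. At this point a coefficient of length $2a$ equals $(v,Y^av')$, and all the traces vanish. So $g_j$ takes the value $P_j(Y)$, where $P_j$ is a fixed polynomial in the functions $(v,Y^av')$ with $v,v'\in V$.

If $Y\in\hat X_j$, the point can be chosen in $E_j$. Hence $P_j$ vanishes on $\hat X_j$. Its restriction to $\hat{\mathfrak h}$ involves only $y_1,\dots,y_n$, so this restriction lies in $S\cap\hat I_j$.

For nilpotent $Y\in\mathfrak g(V)$ all the $m_i$ vanish, so $f(Y)=\sum_jP_j(Y)$. Finally, $\hat I_j\subset\hat I_N$ for $j\ge N$. ∎

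### 4.3. There are no further equations

Let $\kappa\in\Sigma_\lambda$. The ideal $\mathfrak a_0(n)$ kills $M_\kappa$. In type D, so does $y_1\cdots y_n$, because $s_1(\kappa)\le r_1/2<n$. Thus $I_{\mathcal N}$ kills $M_\kappa$. By Proposition 5, it remains to show that $\hat I_j$ kills $M_\kappa$ for $1\le j\le N$, when $\hat V$ is large.

Define a partition $\theta$ by
$$\theta=\begin{cases}\emptyset&r_j=0,\\ (j+r_j)&r_j>0,\ j\text{ skew},\\ \big(j+1+2q,\ (j+1)^{r_j-2q-1}\big)&r_j>0,\ j\text{ symmetric},\end{cases}$$
where $q=s_{j+1}(\kappa)$. The last case makes sense because $2q\le r_{j+1}<r_j$. All parts of $\theta$ are skew integers, and $r_j(\theta)=r_j$.

Put $\kappa'=\theta\cup(j^n,(j-1)^n)$. We check that $\kappa\preceq\kappa'$. For $i<j$ we have $s_i(\kappa')\ge n$. For $i=j,j+1$, the inequality $s_i(\kappa)\le s_i(\kappa')$ follows from the definitions of $\Sigma_\lambda$ and $q$. For larger $i$ it follows from $s_{i+1}\le s_i$ and $s_{i+2}\le(s_i-1)_+$.

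Pad $\kappa$ and $\kappa'$ with parts equal to $1$ until $s_0=\dim\hat{\mathfrak h}$. Proposition 2 gives $M_\kappa\subset M_{\kappa'}$.

Consider the reductive subalgebra of $\mathfrak g(\hat V)$ containing $\hat{\mathfrak h}$ with the following factors:

- $\mathfrak{sp}_c$ (symplectic case) or $\mathfrak{so}_{c+1}$ (orthogonal case), for each part $c$ of $\theta$;
- $n$ copies of $\mathfrak{gl}_j$;
- a torus.

Its nilpotent cone lies in $\hat X_j$. Hence $\hat I_j$ lies in the ideal generated by the positive-degree invariants of its Weyl group. That ideal kills the alternating polynomial of least degree. This polynomial is $\prod_{c\in\theta}\delta_c$ times $n$ Vandermonde determinants of size $j$.

By Laplace expansion, each nonzero parity component of such a Vandermonde determinant is $\pm\delta_j\delta_{j-1}$. Since $\hat I_j$ is stable under all signed permutations, it kills $M_{\kappa'}$. This proves $I_\lambda^\perp=M_{\Sigma_\lambda}$ and $I_\lambda=J_\lambda$.

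The module $M_{\Sigma_\lambda}$ is generated by the $\mathbb CW\Delta_\kappa$ with $\kappa$ maximal. The monomials of such a $\Delta_\kappa$ occur neither in $(y_1,\dots,y_n)M_\kappa$ nor in $M_{\kappa'}$ for any other $\kappa'\in\Sigma_\lambda$. So these generators are minimal, which gives the socle by duality.

By Proposition 2, enlarging a lower set by one element $\kappa$ adds the character of $M_\kappa/\sum_{\kappa'\prec\kappa}M_{\kappa'}$. Möbius inversion gives the character formula. ∎

**Example.** For $\lambda=(3,3)$ in $\mathfrak{sp}_6$, the maximal elements of $\Sigma_\lambda$ are $(3,2)$ and $(2,2,2)$. Here $I_\lambda^\perp=M_{(3,2)}\oplus\mathbb Cw_1w_2w_3$ has dimension $13$. The dual Springer fibre has cohomology $R_{(3,2)}$, of dimension $12$.

## 5. Proof of Theorem B

### 5.1. Degenerating Weyl group orbits

The degeneration used here goes back to [Kr, C1, GP]. Let $\kappa^0\in\mathcal P_{n_0}$, let $b=(b_1\ge\dots\ge b_k>0)$, and put $n=n_0+|b|$. Let $x\in\mathbb C^{|b|}$ have $b_i$ coordinates equal to $t_i$, where the $t_i^2$ are distinct and nonzero. Consider the finite scheme
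$$X=W\cdot(\operatorname{Spec}R_{\kappa^0}\times\{x\})\subset\mathfrak h.$$
Let $\operatorname{gr}I(X)$ be the ideal of top-degree forms of its ideal.

**Proposition 6.** *$S/\operatorname{gr}I(X)=R_\kappa$, where $\kappa=\kappa^0+2b^t$ (sum part by part).*

*Proof.* For each $i$, take the point with $\lceil\kappa_i^0/2\rceil$ zero coordinates followed by $t_1,\dots,t_{b^t_i}$. Let $W_i$ be the Weyl group on these coordinates, of type D if $\kappa_i^0$ is odd and of type B otherwise. Let $X_i$ be the scheme-theoretic fibre through this point of the quotient map by $W_i$.

Near the point, $X_i$ is the spectrum of the coinvariant algebra of the stabilizer, which is $R_{(\kappa_i^0)}$. So $\prod_iX_i\subset X$. The ideal $\operatorname{gr}I(\prod X_i)$ is generated by the positive-degree invariants of $\prod W_i$, and these kill $\Delta_\kappa$. Hence the $W$-stable ideal $\operatorname{gr}I(X)$ kills $M_\kappa$.

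For the converse, fix $j$. The sequence $-\lceil(\kappa_i^0-j)/2\rceil$ increases to $\lfloor j/2\rfloor$, and $b_i^t$ decreases to $0$. So some integer $m\in[0,j/2]$ lies weakly between these two numbers for every $i$. For this $m$,
$$s_j(\kappa)=s+\sum_{i>m}b_i,\qquad s=s_{j-2m}(\kappa^0).$$
Put $P(z)=\prod_{i\le m}(z-t_i^2)$, choosing $t_i$ arbitrarily for $i>k$. By Lemma 1, the expression
$$T^s\prod_{i>m}(T-t_i^2)^{b_i}\cdot\prod_{i\in K}\frac{y_i^{\,j-2m}P(y_i^2)}{T-y_i^2}$$
is a polynomial in $T$ on every component of $X$. Its coefficients at negative powers of $T$ therefore lie in $I(X)$. Their top-degree forms are the generators of $\mathfrak a_j(s_j(\kappa))$. Proposition 4 finishes the proof. ∎

For $\kappa^0=(1^a)$, Propositions 4 and 6 give generators of the ideal $\operatorname{gr}I_x$ studied in [Ho, §2], for every $W$-orbit.

### 5.2. Localization

We halve cohomological degrees. Let $\rho_e:S\to H^*(\mathcal B)\to H^*(\mathcal B_e)$ be the natural map. We use the following standard facts.

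- The odd cohomology of $\mathcal B_e$ vanishes [DLP].
- The map $\rho_e$ is equivariant for the Springer action [HS]. Its image is fixed by the component group of the centralizer of $e$.
- The map $\rho_e$ is nonzero exactly in degrees $0,\dots,\dim\mathcal B_e$, as one sees from the powers of an ample class.

Let $x$ be a cocharacter whose centralizer $\mathfrak l^\vee$ contains $e$. The module $H^*_{\mathbb C^\times}(\mathcal B_e)$ is free over $\mathbb C[t]$. It embeds in $H^*(\mathcal B_e^x)[t]$, with equality after inverting $t$.

The fixed locus $\mathcal B_e^x$ consists of copies of the Springer fibre of $e$ in $\mathfrak l^\vee$, indexed by the Weyl orbit of $x$. At $t=1$, the map from $S$ to the cohomology of the copy indexed by $x$ is $\rho_e^{\mathfrak l^\vee}$ composed with translation by $x$. The other maps are its Weyl conjugates. There are two consequences (compare [C1]).

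**(L1)** If $\rho_e$ is onto, so is $\rho_e^{\mathfrak l^\vee}$. Indeed, the equivariant map is onto by Nakayama's lemma, and we may set $t=1$.

**(L2)** Suppose $\rho_e^{\mathfrak l^\vee}$ is onto. Then $X=\operatorname{Spec}H^*(\mathcal B_e^x)$ is a subscheme of $\mathfrak h$ of length $\dim H^*(\mathcal B_e)$, and $\rho_e$ factors through $S/\operatorname{gr}I(X)$. Indeed, the homogenization of any $f\in I(X)$ is zero in equivariant cohomology, and we may set $t=0$.

### 5.3. The classification

Write $\lambda^\vee=\nu\cup b\cup b$. Then $e$ lies in a Levi subalgebra $\mathfrak g_0^\vee\times\prod\mathfrak{gl}_{b_i}$. It is regular in the general linear factors, and its component $e_0\in\mathfrak g_0^\vee$ has type $\nu$.

First let $\nu$ consist of the $l$ distinct parts of odd multiplicity. By Lusztig's symbols [Lu1, §§12–13], the Springer correspondence contains $\binom l{\lfloor l/2\rfloor}$ local systems on the orbit of $e_0$. In type D with $l>0$ it contains half that number. If there is more than one, the component group acts nontrivially, so $\rho_{e_0}$ is not onto. By (L1), surjectivity of $\rho_e$ forces $l\le1$ in types B and C, and $l\le2$ in type D.

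Unless $\lambda^\vee$ is very even, we may therefore choose $\nu$ from the following table, allowing $u=v$.

| $\mathfrak g^\vee$ | $\nu$ | $\kappa^0$ |
|---|---|---|
| $\mathfrak{so}_{2n+1}$ | $(2a+1)$ | $(1^a)$ |
| $\mathfrak{sp}_{2n}$ | $(2a)$ | $(1^a)$ |
| $\mathfrak{so}_{2n}$ | $(2u+1,2v+1)$, $u\ge v\ge0$ | $(2^v,1^{u+1})$ |

In each case $\rho_{e_0}$ induces $R_{\kappa^0}\cong H^*(\mathcal B_{e_0})$. In the first two cases both rings are $\mathbb C$. In the third, this is the known two-row presentation, with relations $y_i^2=0$ and $y_K=0$ for $|K|=v+1$ ([ES, SW]; see [Ho, §5.1]).

Put $\kappa=\kappa^0+2b^t$. By (L2) and Proposition 6, $\rho_e$ induces a map $R_\kappa\to H^*(\mathcal B_e)$ between algebras of equal dimension. Its kernel is $W$-stable; in type D this uses that the orbit of $e$ is $O_{2n}$-stable. The socle of $R_\kappa$ is irreducible and is the top-degree component. Therefore
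$$\rho_e\text{ is onto}\iff\deg\Delta_\kappa=\dim\mathcal B_e,\tag{5}$$
and in that case $H^*(\mathcal B_e)\cong R_\kappa$.

We have $\deg\Delta_\kappa=\sum_i\lfloor\kappa_i^2/4\rfloor$ and $2\dim\mathcal B_e=\dim\mathfrak z(e)-n$. Moreover [CM, §6.1],
$$2\dim\mathfrak z(e)=\sum_{i,i'}\min(\lambda_i^\vee,\lambda_{i'}^\vee)\pm\#\{\text{odd parts}\},$$
with $+$ for symplectic and $-$ for orthogonal $\mathfrak g^\vee$. The terms $\min(b_i,b_{i'})$ with $i\neq i'$ cancel in the difference. We get $\deg\Delta_\kappa-\dim\mathcal B_e=\sum_if(b_i)$, where $f$ is as follows.

- For $\mathfrak{so}_{2n+1}$,
$$f(c)=f_a(c):=\min(c,a)-\min(c,2a+1)+\lceil c/2\rceil.$$
On the ranges $c\le a$, $a\le c\le2a+1$ and $c\ge2a+1$, this equals $\lceil c/2\rceil$, $a-\lfloor c/2\rfloor$ and $\lceil c/2\rceil-a-1$. For $c\ge1$ it vanishes exactly when $c\in\{2a,2a+1,2a+2\}$.
- For $\mathfrak{sp}_{2n}$,
$$f(c)=\min(c,a)-\min(c,2a)+\lfloor c/2\rfloor.$$
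On the ranges $c\le a$, $a\le c\le2a$ and $c\ge2a$, this equals $\lfloor c/2\rfloor$, $a-\lceil c/2\rceil$ and $\lfloor c/2\rfloor-a$. For $c\ge1$ it vanishes exactly when $c\in\{1,2a-1,2a,2a+1\}$.
- For $\mathfrak{so}_{2n}$,
$$f(c)=\min(c,u+v+1)+\min(c,v)-\min(c,2u+1)-\min(c,2v+1)+\lceil c/2\rceil.$$
This equals $f_v(c)$ for $c\le u+v+1$, and $f_u(c)$ for $c\ge u+v+1$.

In all cases $f\ge0$. So (5) proves Theorem B unless $\lambda^\vee$ is very even.

Suppose $\lambda^\vee$ is very even. If its parts lie in $\{p\pm1\}$ with $p$ odd, surjectivity holds for $\lambda^\vee\cup(p,p)$ by the above. By (L1) it holds for $\lambda^\vee$.

Otherwise, (L1) reduces us to disproving surjectivity for $(2c,2c,2d,2d)$ with $c\ge d+2$. Here $\dim\mathcal B_e=c+5d$. By [Lu2], $H^*(\mathcal B_e)$ is induced from the trivial representation of $S_{2c}\times S_{2d}$. By Pieri's rule it contains the irreducible representation labelled by the unordered bipartition
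$$\{(c+1,d-1),\ (c-1,d+1)\}.$$
This representation first occurs in $S$ in the degree of its Specht polynomials, which is $c+5d$. But the top cohomology of $\mathcal B_e$ is irreducible, and its label is a pair of equal partitions [Lu1]. So $\rho_e$ is not onto. ∎

## 6. Proof of Theorem C

Suppose a graded isomorphism exists. Then $H^*(\mathcal B_e)$ is generated by its degree one part, which has dimension at most $n$. If $\mathcal B_e$ is not a point, $\rho_e$ is nonzero on the irreducible module $\mathfrak h^*$, hence injective on it. So $\rho_e$ is onto. We may therefore assume that $e$ is as in Theorem B.

The dual orbit $\mathbb O$ is induced from the dual of $e_0$ and the zero orbits of the $\mathfrak{gl}_{b_i}$ [BV]. In the three rows of the table, the dual of $e_0$ has type
$$\lambda^0=(1^{2a}),\qquad(1^{2a+1}),\qquad(2^{2v},1^{2u-2v+2}).$$
Under the conditions of Theorem B, $\lambda=\lambda^0+2b^t$ needs no collapse. So it is the Jordan type of $\mathbb O$ [CM, §7.3].

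We check below that $\kappa=\kappa^0+2b^t$ lies in $\Sigma_\lambda$. By Theorem A and (5), $\mathbb C[\overline{\mathbb O}\cap\mathfrak h]$ then surjects onto $H^*(\mathcal B_e)$. So, outside the very even case, **the two rings are isomorphic if and only if $\kappa$ is the greatest element of $\Sigma_\lambda$.**

### 6.1. Symplectic $\mathfrak g$

The partition $\lambda$ consists of $(2k+1)^{2a}$ and even parts. We obtain $\kappa$ by lowering $a$ of the odd parts by one. So $2s_j(\kappa)=r_j(\lambda)$ for even $j$, and $\kappa\in\Sigma_\lambda$.

If $k=0$, both rings are $\mathbb C$. If $a=0$, then $s_{2m+1}(\kappa)=s_{2m}(\kappa)=r_{2m}(\lambda)/2$, so $\kappa$ is greatest. If $a,k>0$, then $(2^{n-a+1},1^{a-1})\in\Sigma_\lambda$, because $r_1(\lambda)=2n-b_1\ge n+a$. Since $s_1(\kappa)=n-a$, the element $\kappa$ is not greatest. This gives case 1 of the theorem.

### 6.2. Orthogonal $\mathfrak g$, not very even

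Put $v=0$ in type B and $a=u+1$ in type D. In both types $\kappa^0=(2^v,1^a)$.

**Lemma 7.** *Suppose each $b_i$ lies between $2v$ and the number of parts of $\lambda^0$. Then $\kappa\in\Sigma_\lambda$. For $v=0$, it is greatest if and only if $b_1\le a+1$. For $v>0$, it is greatest if and only if the numbers $a+v,b_1,\dots,b_k$ differ by at most one.*

*Proof.* The partition $\lambda$ consists of $(2k+2)^{2v}$ and odd parts. We obtain $\kappa$ by lowering $v$ of the even parts and some of the odd parts by one. So $\kappa\in\Sigma_\lambda$, and $2s_j(\kappa)=r_j(\lambda)$ for odd $j$. Thus only the values $s_{2m}$ are in question.

The nonzero differences $s_{2m}(\kappa)-s_{2m+2}(\kappa)$ are the nonzero numbers among $a+v,b_1,\dots,b_k$, in decreasing order.

*Sufficiency.* Let $\kappa'\in\Sigma_\lambda$, and write $s'_j=s_j(\kappa')$.

Suppose $v>0$. Since $s'_{2k+2}=0$, the differences $s'_{2m}-s'_{2m+2}$ form a partition of $n$ with at most $k+1$ parts. It dominates the balanced partition with $k+1$ parts. Hence $s'_{2m}\le s_{2m}(\kappa)$.

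Suppose $v=0$, and put $\beta_m=\sum_{i>m}b_i$. Then $s_{2m+1}(\kappa)=\beta_m$, and $s_{2m}(\kappa)=\beta_m+\min(a,b_m)$ for $m\ge1$. We know that $s'_{2m}\le s'_{2m-1}\le\beta_{m-1}$. So $s'_{2m}>s_{2m}(\kappa)$ would force $b_1=\dots=b_m=a+1$ and $s'_{2m}=\beta_{m-1}$.

Then $s'_{2m}-s'_{2m+1}\ge a+1$. The numbers $s'_{2i}-s'_{2i+1}$ weakly decrease with $i$. Hence $n\ge m(a+1)+\beta_{m-1}=n+1$, a contradiction.

*Necessity.* First suppose $b_1\ge a+v+2$. The parts $c\ge c'$ of $\kappa$ in positions $a+v+1$ and $b_1$ are even and positive. Replace them by $c+1$ and $c'-2$. This preserves $s_0$ and increases no $s_j$ with $j$ odd. Each part remains at most the corresponding part of $\lambda$. So the result lies in $\Sigma_\lambda$, and it has larger $s_c$ than $\kappa$.

In the remaining case, $v>0$ and $b_1\le a+v+1$, while $b_k+2\le\max(a+v,b_1)$. The part $d$ of $\kappa$ in position $b_k+1$ is odd and at most $2k-1$. The next part $d'$ is positive. Make the replacement
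$$(2k+2,\ d,\ d')\longmapsto(2k+1,\ d+2,\ (d'-2)_+).$$
This preserves $s_0$ and increases no $s_j$ with $j$ odd. At least two parts $2k+2$ of $\lambda$ have now been lowered. They compensate for the increase of $d$ in every $r_j$. So the result lies in $\Sigma_\lambda$, and it has larger $s_{d+1}$ than $\kappa$. ∎

We combine Lemma 7 with Theorem B.

- In type B we need $b_i\in\{1,2a-1,2a,2a+1\}$ and $b_i\le a+1$. This gives case 2.
- In type D with $v=0$, we need $b_i\in\{1,2,2u,2u+1,2u+2\}$ and $b_i\le u+2$. This gives the last line of case 3.
- In type D with $v>0$, put $m=2v+1$ and $d=u-v$. Each $b_i$ must be within one of $m$ or $m+2d$. Also $m+d,b_1,\dots,b_k$ must differ by at most one. Either $k=0$ or $d\le2$. The possibilities $k=0$ and $d=0,1,2$ give the first three lines of case 3, apart from very even partitions.

### 6.3. Very even orbits

Now $\lambda^\vee=b\cup b$ with all $b_i$ even, and $\lambda=2b^t$. Put $\kappa=(\lambda_1,\lambda_2-1,\lambda_3,\lambda_4-1,\dots)$. Let $W'\subset W$ be the Weyl group of type D, and let $\sigma$ be one sign change.

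The space $\mathbb CW\Delta_\kappa$ splits into two irreducible $W'$-modules, exchanged by $\sigma$. By the Springer correspondence, one of them is the top-degree part of $H_*(\mathcal B_e)=(\ker\rho_e)^\perp$. Kato's theorem [Ka2] says that $H_*(\mathcal B_e)$ is generated over $S$ by its top-degree part.

Write $\mathbb C[\overline{\mathbb O}\cap\mathfrak h]=S/I$ and $M=I^\perp$. The orbit $\mathbb O$ contains a regular nilpotent element of a Levi subalgebra $\prod_i\mathfrak{gl}_{\lambda_{2i}}$. After applying $\sigma$ if necessary, $M$ therefore contains the corresponding product $\Pi$ of Vandermonde determinants, as in §4.3.

We have $\Pi\in\mathbb CW\Delta_\kappa$, and $\mathbb CW'\Pi$ is irreducible [Ma]. So $H=S\cdot\mathbb CW'\Pi$ equals $H_*(\mathcal B_e)$ up to $\sigma$. Moreover $H\subset M$ and $H+\sigma H=M_\kappa$. The two rings are isomorphic exactly when $M=H$.

*Suppose $b$ has two distinct part sizes.* By Theorem B, $\lambda=(c^{2v},d,d)$ with $c>d\ge2$. The closure $\overline{\mathbb O}$ contains the orbit of type
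$$\lambda'=(c^{2v-2},(c-1)^2,(d+1)^2).$$
The partition $(c^{v-1},(c-1)^{v+1},d+1,(d-3)_+)$ lies in $\Sigma_{\lambda'}$ and has larger $s_d$ than $\kappa$. By Theorem A, $M\not\subset M_\kappa$. So $M\ne H$.

*Suppose all $b_i$ are equal.* Then $\lambda=(c^{2v})$. The balanced-partition argument of Lemma 7 shows that $\kappa$ is greatest in $\Sigma_\lambda$. So $M\subset H+\sigma H$, and hence
$$M\subset H+(M\cap\sigma M).$$

The scheme-theoretic intersection of the closures of the two very even orbits is reduced [KP, §17.3]. Here it equals $\overline{\mathbb O}_{\lambda'}$, where $\lambda'=(c^{2v-2},(c-1)^2,1^2)$. Apply Lemma 7 with $\lambda^0=(2^{2v-2},1^4)$ and $b=((2v)^{c/2-1})$. Together with Theorem A, it gives
$$M\cap\sigma M=M_{\kappa'},\qquad\kappa'=(c^{v-1},(c-1)^{v+1}).$$

It remains to show that $M_{\kappa'}\subset H$. Let $K$ consist of half the variables of the first Vandermonde factor of $\Pi$. Apply $y_K$, and average over the even sign changes of that factor. The factor becomes $\pm\delta_{c-1}\delta_{c-1}$, which is even in every variable. All sign changes of the other variables can now be realized by $W'$. Taking parity components gives $\mathbb CW\Delta_{\kappa'}\subset H$. Thus $M=H$, which completes case 3. ∎

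## References

[BV] D. Barbasch, D. Vogan, Unipotent representations of complex semisimple groups, *Ann. of Math.* 121 (1985).

[C1] J. Carrell, Orbits of the Weyl group and a theorem of DeConcini and Procesi, *Compositio Math.* 60 (1986).

[C2] J. Carrell, Torus actions, localization and induced representations on cohomology, arXiv:1802.01742.

[CM] D. Collingwood, W. McGovern, *Nilpotent Orbits in Semisimple Lie Algebras*, Van Nostrand Reinhold, 1993.

[DLP] C. De Concini, G. Lusztig, C. Procesi, Homology of the zero-set of a nilpotent vector field on a flag manifold, *J. Amer. Math. Soc.* 1 (1988).

[DP] C. De Concini, C. Procesi, Symmetric functions, conjugacy classes and the flag variety, *Invent. Math.* 64 (1981).

[ES] M. Ehrig, C. Stroppel, 2-row Springer fibres and Khovanov diagram algebras for type D, *Canad. J. Math.* 68 (2016).

[GP] A. Garsia, C. Procesi, On certain graded $S_n$-modules and the $q$-Kostka polynomials, *Adv. Math.* 94 (1992).

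[Hi] T. Hikita, An algebro-geometric realization of the cohomology ring of Hilbert scheme of points in the affine plane, *IMRN* (2017).

[Ho] D. K. Hoang, Hikita conjecture for classical Lie algebras, arXiv:2409.13914.

[HKM] D. K. Hoang, V. Krylov, D. Matvieievskyi, Around Hikita–Nakajima conjecture for nilpotent orbits and parabolic Slodowy varieties, arXiv:2410.20512.

[HS] R. Hotta, T. Springer, A specialization theorem for certain Weyl group representations and an application to the Green polynomials of unitary groups, *Invent. Math.* 41 (1977).

[Kas1] M. Kashiwara, The crystal base and Littelmann's refined Demazure character formula, *Duke Math. J.* 71 (1993).

[Kas2] M. Kashiwara, Similarity of crystal bases, *Contemp. Math.* 194 (1996).

[Ka1] S. Kato, An algebraic study of extension algebras, *Amer. J. Math.* 139 (2017); arXiv:1207.4640.

[Ka2] S. Kato, A homological study of Green polynomials, *Ann. Sci. ENS* 48 (2015); arXiv:1111.4640.

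[Kr] H. Kraft, Conjugacy classes and Weyl group representations, *Astérisque* 87–88 (1981).

[KP] H. Kraft, C. Procesi, On the geometry of conjugacy classes in classical groups, *Comment. Math. Helv.* 57 (1982).

[KuP] S. Kumar, C. Procesi, An algebro-geometric realization of equivariant cohomology of some Springer fibers, arXiv:1108.4339.

[La] A. Lascoux, Ordering the affine symmetric group, in *Algebraic Combinatorics and Applications*, Springer, 2001.

[Li] P. Littelmann, A Littlewood–Richardson rule for symmetrizable Kac–Moody algebras, *Invent. Math.* 116 (1994).

[Lu1] G. Lusztig, Intersection cohomology complexes on a reductive group, *Invent. Math.* 75 (1984).

[Lu2] G. Lusztig, An induction theorem for Springer's representations, *Adv. Stud. Pure Math.* 40 (2004).

[Ma] I. Macdonald, Some irreducible representations of Weyl groups, *Bull. London Math. Soc.* 4 (1972).

[MM] K. Misra, T. Miwa, Crystal base for the basic representation of $U_q(\widehat{\mathfrak{sl}}(n))$, *Comm. Math. Phys.* 134 (1990).

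[OA] OpenAI, The equivariant cohomological Hikita conjecture for arbitrary quivers, preprint, 2026.

[Sh] P. Shlykov, Hikita conjecture for the minimal nilpotent orbit, arXiv:1903.12205.

[SW] C. Stroppel, A. Wilbert, Two-block Springer fibers of types C and D: a diagrammatic approach to Springer theory, *Math. Z.* 292 (2019); arXiv:1611.09828.

[T] T. Tanisaki, Defining ideals of the closures of the conjugacy classes and representations of the Weyl groups, *Tôhoku Math. J.* 34 (1982).

[Z] X. Zhu, Affine Demazure modules and $T$-fixed point subschemes in the affine Grassmannian, *Adv. Math.* 221 (2009).
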